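# Robust inference for univariate frailty regression models on the whole time axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonparametric maximum likelihood estimation in the univariate proportional hazards frailty regression model, which may be misspecified. The existing theory assumes that a positive fraction of subjects reaches a fixed end of study, that the Kullback–Leibler maximizer is unique and that the information operator is injective. We treat a class of frailties containing the gamma, inverse Gaussian and log-normal families. We show that the profile log-likelihood and all its derivatives are asymptotically linear, with remainder $O(n^{-1+\varepsilon})$ uniformly over all distributions with bounded covariates. No end of study is needed. For a fixed frailty parameter, uniqueness and injectivity hold under a no-separation condition, the estimator is asymptotically Gaussian and the bootstrap is valid. When the frailty parameter is estimated, both properties can fail: any finite set of maximizers, with any finite orders of degeneracy, can occur. We obtain the limit law in these cases, the possible rates being $n^{-1/2},n^{-1/6},n^{-1/10},\dots$. Under the correct model, the estimator of the Euclidean parameter based on all the data is efficient.

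## 1. Introduction

A regression model for survival is seldom more than an approximation, and follow-up seldom ends at a common time. With staggered entry, or with no censoring, the risk set thins out until it is empty. The model is nevertheless fitted to all the observations. This paper gives large-sample theory for that practice in the frailty regression model

$$
\mathrm P(T>t\mid Z)=\Lambda_\gamma\Big(\int_0^t e^{\beta^\top Z(u)}\,dA(u)\Big).\tag{1.1}
$$

Here $Z$ is a covariate process in $\mathbb R^d$, $A$ is an unspecified cumulative hazard and $\Lambda_\gamma$ is the Laplace transform of a positive frailty $W$ with mean 1.

Kosorok, Lee and Fine (2004), hereafter KLF, proved that the nonparametric maximum likelihood estimator (NPMLE) in (1.1) is consistent and asymptotically Gaussian under misspecification. Their Theorems 3 and 4 rest on three hypotheses. A positive fraction of subjects must be censored at a terminal time $\tau$. The Kullback–Leibler maximizer must be unique [their condition (F)]. The information operator must be one-to-one [their condition (G)]. They verify (F) and (G) when the truth lies in or near the model.

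A risk set bounded away from zero is also assumed by Murphy, Rossini and van der Vaart (1997), Parner (1998) and Zeng and Lin (2007). Li, Tian, Zeng and Shepherd (2023) censor the tails deliberately to obtain one. The Cox model is an exception, because its baseline hazard can be profiled out explicitly; see Andersen and Gill (1982) and, for misspecification, Lin and Wei (1989). Dabrowska (2006) defines a transformation for general distributions through a Volterra equation, which leads to different estimators. The closest work on the tail problem is that of Tong, Gao, Chen, Cai and Sun (2019). They establish consistency and asymptotic normality for maximum likelihood in the linear transformation model with a diverging transformation, under conditions on the error law. Our error laws are of frailty type, but we allow misspecification, arbitrary censoring, time-dependent covariates and unknown $\gamma$ together.

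Section 2 gives the assumptions, and Section 3 gives a distribution-free expansion of the profile likelihood. Section 4 shows that all three hypotheses of KLF can be dropped when $\gamma$ is fixed. For estimated $\gamma$, it gives a limit theorem that allows multiple and degenerate maximizers. Section 5 treats the correct model. Section 6 shows that the nonstandard limits do occur, so that Gaussian limits for every distribution are impossible. Proofs are collected in Section 7.

Three ingredients have antecedents. Concavity in the logarithms of the hazard jumps was used for the proportional odds model by Hunter and Lange (2002). Hardy's inequality, which we use to invert the information operator uniformly in the distribution, has a history in survival analysis; see Klaassen and Wellner (2021). Our linearization refines the martingale decomposition of Jourdain and Tse (2021).

## 2. The data and the frailty families

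**2.1. Assumptions on the data.** We observe $n$ independent copies of $X=(V,\delta,Z)$, with law $P$ and empirical measure $\mathbb P_n$. Here $V\in[0,\infty]$ is the follow-up time, $\delta$ indicates failure ($\delta=0$ if $V=\infty$) and $Z$ is jointly measurable. Put $Y(t)=1\{V\ge t\}$ and $\mathbb G_n=\sqrt n(\mathbb P_n-P)$. For a finite measure $Q$ on the sample space, let

$$
R_Q(t)=Q(V\ge t),\qquad \mu_Q(dt)=Q(V\in dt,\ \delta=1).
$$

We omit the subscript when the measure is clear. The conditions are:

- (A1) $|Z(t)|\le z_0$ for all $t$.
- (A2) For some finite $\omega\ge0$, $P[\delta g(V,Z)]=P\int Y(t)\omega(t,Z)g(t,Z)\,\mu(dt)$ for all measurable $g\ge0$.
- (A3) For each $b\ne0$, two independent subjects have positive probability of satisfying $\delta_1=1$, $V_2\ge V_1$ and $b^\top Z_2(V_1)>b^\top Z_1(V_1)$.

REMARK 1. Condition (A2) says that an intensity exists. It holds if $T$ has a density given $Z$ and censoring is conditionally independent, and also if $\mu$ is discrete. Condition (A3) excludes separation and cannot be dropped. Suppose it fails for $b$, and let $h(t)$ be the essential supremum of $b^\top Z(t)$ given $V\ge t$. Then replacing $(\beta,dA)$ by $(\beta+b,e^{-h}dA)$ never lowers the expected log-likelihood.

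**2.2. Assumptions on the frailty.** Let $\gamma\in[0,\bar\gamma]$, with $\bar\gamma<\infty$. For $e=0,1$ define

$$
\Phi_\gamma(e,s)=-\log \mathrm E_\gamma[W^ee^{-sW}],\qquad K_\gamma(e,s)=\partial_s\Phi_\gamma(e,s),\qquad G_\gamma(s)=\Phi_\gamma(0,s).
$$

Thus $K$ is a posterior mean of $W$. Throughout the paper we assume:

- (B1) $K_\gamma(e,s)$ is infinitely differentiable on $[0,\bar\gamma]\times[0,\infty)$.
- (B2) For some $c_0>0$, $(c_0+s)K_\gamma(e,s)$ is nondecreasing in $s$ for all $\gamma$ and $e$.
- (B3) For all $i,j$ there is a $C$ with $(1+s)^i|\partial_s^i\partial_\gamma^jK_\gamma(e,s)|\le CK_\gamma(e,s)\{1+G_\gamma(s)\}^C$.

**2.3. Examples.** The IGG($\alpha$) family, $0\le\alpha<1$, has $K_\gamma(0,s)=\{1+\gamma s/(1-\alpha)\}^{\alpha-1}$. It contains the gamma ($\alpha=0$) and inverse Gaussian ($\alpha=1/2$) frailties. The log-normal family has $\log W\sim N(-\gamma/2,\gamma)$. These are all the families for which KLF verify their conditions.

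PROPOSITION 1. *The* IGG($\alpha$) *and log-normal families satisfy* (B1)–(B3) *for every $\bar\gamma$.*

## 3. The profile likelihood

**3.1. The estimator.** Let $\theta=(\gamma,\beta)\in[0,\bar\gamma]\times\mathbb R^d$. Given $Q$, write $dA=e^\phi d\mu_Q$ and

$$
k_t=Y(t)e^{\beta^\top Z(t)},\qquad H(t)=\int_{[0,t]}e^{\beta^\top Z}dA,\qquad H=H(V).
$$

Define

$$
\ell(\theta,\phi)=\delta\{\beta^\top Z(V)+\phi(V)\}-\Phi_\gamma(\delta,H),\qquad M(\theta,Q)=\sup_{\phi\in L_1(\mu_Q)}Q\ell(\theta,\phi).\tag{3.1}
$$

Up to terms free of $\theta$, $M_n(\theta)=M(\theta,\mathbb P_n)$ is the profile log-likelihood of KLF and $M(\theta)=M(\theta,P)$ is their profiled Kullback–Leibler criterion. The score equation for $\phi$ is

$$
e^{-\phi(t)}=J(t)\equiv Q[k_tK_\gamma(\delta,H)]\qquad\text{whenever }R(t)>0.\tag{3.2}
$$

PROPOSITION 2. *Assume* (A1). *For every probability measure $Q$ and every $\theta$, equation* (3.2) *has exactly one solution with $A$ finite on $\{R>0\}$. This solution is the unique maximizer in* (3.1). *The function $M(\theta,Q)$ is infinitely differentiable in $\theta$ and concave in $\beta$.*

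Denote the solution by $(\phi_\theta,A_\theta)$ for $Q=P$, and denote the cumulative hazard by $\hat A_\theta$ for $Q=\mathbb P_n$. Put

$$
\ell_\theta=\ell(\theta,\phi_\theta),\qquad U_\theta=\log(1+A_\theta),\qquad \hat U_\theta=\log(1+\hat A_\theta).
$$

**3.2. A distribution-free expansion.** The following theorem needs only bounded covariates.

THEOREM 1. *Assume* (A1), *and let $\Theta$ be compact.*

(i) *For each multi-index $\alpha$ and each $\varepsilon>0$ there is a constant $C$, not depending on $P$, such that*

$$
\mathrm E\sup_{\theta\in\Theta}\big|\partial_\theta^\alpha\{M_n(\theta)-M(\theta)-(\mathbb P_n-P)(\ell_\theta-\delta)\}\big|\le Cn^{-1+\varepsilon}.
$$

*The class $\{\partial_\theta^\alpha\ell_\theta:\theta\in\Theta\}$ is $P$-Donsker.*

(ii) *There are functions $\chi_{\theta,t}$ such that, for each $\lambda\in(1/2,1]$, the class $\{R(t)^\lambda\chi_{\theta,t}:\theta\in\Theta,\ R(t)>0\}$ is $P$-Donsker and*

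$$
\sup_{\theta\in\Theta,\ R(t)>0}R(t)^\lambda\big|\hat U_\theta(t)-U_\theta(t)-(\mathbb P_n-P)\chi_{\theta,t}\big|=o_P(n^{-1/2}).
$$

REMARK 2. Weighting by the size of the risk set goes back to Gill (1983). On any $[0,\tau]$ with $R(\tau)>0$, the weight and the logarithm can be removed. In the setting of KLF this gives convergence of $\hat A_\theta$ in the uniform norm.

## 4. General results

**4.1. Fixed frailty parameter.** Fix $\lambda\in(1/2,1]$ from now on.

THEOREM 2. *Assume* (A1)–(A3). *For each $\gamma$, $M(\gamma,\cdot)$ has a unique maximizer $\beta_\gamma\in\mathbb R^d$. It is smooth in $\gamma$, and $I_\gamma=-\partial^2_\beta M(\gamma,\beta_\gamma)$ is positive definite. With probability tending to* 1, *$M_n(\gamma,\cdot)$ has a unique maximizer $\hat\beta_\gamma$ for all $\gamma$. Uniformly in $\gamma$,*

$$
\hat\beta_\gamma-\beta_\gamma=I_\gamma^{-1}(\mathbb P_n-P)\partial_\beta\ell_{(\gamma,\beta_\gamma)}+O_P(n^{-1+\varepsilon}).
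$$

*Moreover, $\sqrt n\big(\hat\beta_\gamma-\beta_\gamma,\ R^\lambda\{\hat U_{(\gamma,\hat\beta_\gamma)}-U_{(\gamma,\beta_\gamma)}\}\big)$ converges weakly, in the uniform norm over $(\gamma,t)$, to a tight mean-zero Gaussian process.*

**4.2. Estimated frailty parameter.** Put

$$
m(\gamma)=M(\gamma,\beta_\gamma),\qquad \bar\ell_\gamma=\ell_{(\gamma,\beta_\gamma)},\qquad \Gamma=\arg\max m.
$$

Primes denote total derivatives in $\gamma$. The NPMLE consists of any maximizer $\hat\gamma$ of $\hat m(\gamma)=M_n(\gamma,\hat\beta_\gamma)$, together with $\hat\beta=\hat\beta_{\hat\gamma}$ and $\hat A_{\hat\theta}$, where $\hat\theta=(\hat\gamma,\hat\beta)$. By Theorem 2, the last two components are always within $O_P(n^{-1/2})$ of the population curve evaluated at $\hat\gamma$, in the weighted norm used there. It remains to describe $\hat\gamma$.

THEOREM 3. *Assume* (A1)–(A3). *Then $\operatorname{dist}(\hat\gamma,\Gamma)\to0$ in probability. Suppose further that $\Gamma=\{\gamma_1,\dots,\gamma_p\}$ and that*

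$$
m'(\gamma)\sim-b_j(\gamma-\gamma_j)^{q_j}\quad\text{as }\gamma\to\gamma_j,\tag{4.1}
$$

*with $b_j\neq0$ and integers $q_j\ge0$. Let $\gamma_{\hat\jmath}$ be the point of $\Gamma$ nearest to $\hat\gamma$.*

(i) *If the $\bar\ell_{\gamma_j}$ are distinct in $L_2(P)$, then $\hat\jmath=\arg\max_j\mathbb G_n\bar\ell_{\gamma_j}$ with probability tending to* 1.

(ii) *If $q_j\ge1$, then on $\{\hat\jmath=j\}$,*

$$
\sqrt n\,b_j(\hat\gamma-\gamma_j)^{q_j}=[\mathbb G_n\bar\ell'_{\gamma_j}]_j+o_P(1).
$$

*Here $[y]_j$ is $y$, $\max(y,0)$ or $\min(y,0)$ according as $\gamma_j$ is interior, $0$ or $\bar\gamma$. If $q_j=0$, which requires an endpoint, then $\mathrm P(\hat\jmath=j,\ \hat\gamma\neq\gamma_j)\to0$.*

REMARK 3. Conditions (F) and (G) of KLF correspond to a single interior maximizer with $q_1=1$. For parametric analogues of the other cases, see Berk (1966) and Rotnitzky, Cox, Bottai and Robins (2000).

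Suppose there is a terminal time, so that $R(\tau)>0=R(\tau+)$, and that the family is IGG($\alpha$). The implicit function argument preceding Lemma 2 then applies on $[0,\tau]$ with analytic maps. Hence $m$ is real analytic, and either it is constant or $\Gamma$ is finite and (4.1) holds.

**4.3. The regular case and the bootstrap.** A bootstrap estimator replaces $\mathbb P_n$ by a weighted empirical measure, with multinomial or Dirichlet$(1,\dots,1)$ weights summing to 1.

COROLLARY 1. *Assume* (A1)–(A3). *Both bootstraps are consistent in probability for the limit law in Theorem* 2. *Suppose in addition that $\Gamma=\{\gamma_*\}$, $0<\gamma_*<\bar\gamma$ and $m''(\gamma_*)<0$, and put $\theta_*=(\gamma_*,\beta_{\gamma_*})$. Then*

$$
\hat\theta-\theta_*=\{-\partial_\theta^2M(\theta_*)\}^{-1}(\mathbb P_n-P)\partial_\theta\ell_{\theta_*}+O_P(n^{-1+\varepsilon}).
$$

*Furthermore, $\sqrt n\big(\hat\theta-\theta_*,R^\lambda\{\hat U_{\hat\theta}-U_{\theta_*}\}\big)$ has a tight Gaussian limit, for which both bootstraps are consistent.*

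## 5. Results when the model is correct

We use the following condition.

- (C) Model (1.1) holds with $\gamma_0<\bar\gamma$, $\beta_0\ne0$ and a continuous $A_0$ that is positive on $(0,\infty)$. The censoring time is positive, possibly infinite, and independent of $T$ given $Z$. The limit $Z(0+)$ exists and has a nonsingular covariance matrix. The function $v(\gamma)=\operatorname{var}_\gamma W$ has a positive derivative.

The last requirement holds for all the families in Section 2.3.

THEOREM 4. *Assume* (A1) *and* (C). *Then* (A2) *and* (A3) *hold, $\Gamma=\{\gamma_0\}$, $\beta_{\gamma_0}=\beta_0$ and $A_{\theta_0}=A_0$ on $\{R>0\}$. Also $m'(\gamma_0)=0>m''(\gamma_0)$. If $\gamma_0>0$, Corollary* 1 *applies and $\hat\theta$ is semiparametric efficient. If $\gamma_0=0$, Theorem* 3 *applies with $q_1=1$.*

## 6. Results under misspecification

One would like the conclusion of Corollary 1 to hold whenever $m$ is not constant. This is false even with one binary covariate and purely administrative censoring.

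THEOREM 5. *Fit the gamma frailty model. Fix $\tau>0$, distinct points $\gamma_1,\dots,\gamma_p\in(0,\bar\gamma)$ and odd integers $q_1,\dots,q_p\ge1$. There is a law with $Z=\pm1$, censoring at $\tau$ only, and smooth positive conditional densities, for which $\Gamma=\{\gamma_1,\dots,\gamma_p\}$ and* (4.1) *holds with these orders. In addition:*

(i) *the $\bar\ell_{\gamma_j}$ are distinct and each $\bar\ell'_{\gamma_j}$ has positive variance;*

(ii) *the $\beta_{\gamma_j}$ are distinct and each $\beta'_{\gamma_j}$ is nonzero.*

REMARK 4. These laws satisfy the data assumptions of KLF. With $p=2$, $\hat\beta$ is near each of two different values with probability tending to $1/2$. With $p=1$ and $q_1=3$, both $\hat\gamma$ and $\hat\beta$ converge at the exact rate $n^{-1/6}$, and the limit is a multiple of the cube root of a normal variable.

REMARK 5. Some questions are not settled here. We give no limit law for $\hat\gamma$ when $m$ is constant or is flat to infinite order at a maximizer, although Theorem 2 still applies. We claim efficiency only for $\hat\theta$. KLF also allow slightly negative $\gamma$ and do not require (B2), and our results do not cover those extensions.

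## 7. Proofs

PROOF OF PROPOSITION 1. For IGG($\alpha$), put $x=\gamma s/(1-\alpha)$. Then $K(0,s)=(1+x)^{\alpha-1}$ and $K(1,s)=K(0,s)+\gamma/(1+x)$. This gives (B1), and (B2) with $c_0=(1-\alpha)/\bar\gamma$. By Leibniz's rule,

$$
(1+s)^i|\partial_s^i\partial_\gamma^j(1+x)^{-a}|\le C(1+x)^{-a}\{1+s/(1+x)\}^{i+j}.
$$

Since $s/(1+x)\le sK(0,s)\le G(s)$, (B3) follows.

For the log-normal, put $E_j=\mathrm E[W^je^{-sW}]$ and $K_j=E_{j+1}/E_j$. The heat equation gives

$$
\partial_sE_j=-E_{j+1},\qquad 2\partial_\gamma E_j=j(j-1)E_j-2jsE_{j+1}+s^2E_{j+2}.
$$

Hence (B1) holds, and $\partial_s^i\partial_\gamma^lE_j$ is a linear combination of terms $s^aE_{j+a+i}$. Exponential tilting gives $K_j(s)=e^{j\gamma}K_0(e^{j\gamma}s)\le e^{j\gamma}K_0(s)$. Therefore

$$
(1+s)^aE_{j+a}/E_j\le C\{(1+s)K_0\}^a\le C(1+G)^a,
$$

and the quotient rule gives (B3).

Let $\gamma>0$. Under the posterior law, the negative log-density of $\log W$ has second derivative $1/\gamma+sW$. The inequality of Brascamp and Lieb (1976) states that $\operatorname{var}f\le \mathrm E[(f')^2/u'']$ under a density $e^{-u}$ with $u''>0$. Combining it with Jensen's inequality for the size-biased posterior, we get

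$$
-\partial_sK_e=\operatorname{var}W\le \mathrm E\frac{W^2}{1/\gamma+sW}\le\frac{K_eK_{e+1}}{1/\gamma+sK_{e+1}}.
$$

As $K_{e+1}\le e^{2\gamma}$, (B2) holds with $c_0=e^{-2\bar\gamma}/\bar\gamma$. The case $\gamma=0$ is trivial. □

*Conventions.* Until the end of the proof of Theorem 1, $\theta$ lies in a compact rectangle and $Q$ has total mass in $[1,2]$. The constants $c,C$ do not depend on $Q$. A dot denotes $\partial_s$, and $K$ alone means $K_\gamma(\delta,H)$.

The function $K(e,\cdot)$ is nonincreasing, and $K(1,s)=K(0,s)-\dot K(0,s)/K(0,s)$. With (B2), this gives, for $\kappa\ge1$,

$$
\begin{gathered}
0\le-\dot K(e,s)\le \frac{K(e,s)}{c_0+s},\qquad K(0,s/\kappa)\le\kappa K(0,s),\\
\frac c{1+s}\le K(0,s)\le K(1,s)\le CK(0,s)\le C.
\end{gathered}\tag{7.1}
$$

The function $\exp\{-\int_0^sK(1,u)du\}=-\dot\Lambda(s)$ is integrable, so $(c_0+s)K(1,s)$ exceeds 1 somewhere. By (B2) and compactness in $\gamma$, it exceeds $1+c$ for all $s\ge C$. Consequently, for some $c_1>0$,

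$$
sK(e,s)-e\ge\{c_1(c_0+s)-C\}K(e,s),\qquad \Phi(e,s)\ge(e+c_1)\log(1+s)-C.\tag{7.2}
$$

Put $L=1+\log(2/R)$. Since $Q\{R(V)\le u\}\le u$, we have, for $0<a<1$ and $b>0$,

$$
Q[Y(t)R(V)^{-a}]\le CR(t)^{1-a},\quad \int_{[0,t]}\frac{d\mu}{R^{1+b}}\le CR(t)^{-b},\quad\int_{[0,t]}\frac{d\mu}R\le CL(t).\tag{7.3}
$$

LEMMA 1. *Let $A$ be finite on $\{R>0\}$, define $J$ by the right side of* (3.2), *and suppose that $J\,dA\le d\mu$. Then, on $\{R>0\}$,*

$$
J(t)\ge cK(0,A(t-))R(t),\qquad G(A(t))+|\log J(t)|\le CL(t).
$$

*At every sample point with $R(V)>0$, we have $G(H)+\Phi(\delta,H)+\log(1+H)\le CL(V)$ and*

$$
\frac{k_tK}{J(t)}+\frac{k_t}{(1+H)J(t)}\le C\frac{Y(t)}{R(t)}.\tag{7.4}
$$

PROOF. Let $\kappa\ge1$ bound $e^{\pm\beta^\top Z}$. By Fubini's theorem,

$$
Q\Big[K\int_{[t,\infty)}k_u\,dA(u)\Big]=\int_{[t,\infty)}J\,dA\le Q[\delta Y(t)].
$$

On $\{V\ge t\}$, the remaining part of $H$ lies between $A(t-)/\kappa$ and $\kappa A(t-)$. Hence $Q[Y(t)(HK-\delta)]\le\kappa^2A(t-)J(t)$, and (7.2) yields

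$$
Q[Y(t)(c_0+H)K]\le C\{1+A(t-)\}J(t).
$$

By (B2) and (7.1), the left side is at least $c\{1+A(t-)\}K(0,A(t-))R(t)$. This proves the lower bound on $J$. As $G$ is concave,

$$
G(A(t))\le\int_{[0,t]}K(0,A(u-))\,dA(u)\le C\int_{[0,t]}\frac{d\mu}R\le CL(t).
$$

The other claims follow from (7.1), $\log(1+s)\le CG(s)$ and $\Phi(1,s)=G(s)-\log K(0,s)$. □

PROOF OF PROPOSITION 2. Start from $A=0$ and iterate $dA\mapsto d\mu/J$. Since $K$ is nonincreasing, the iterates increase, and each satisfies $J\,dA\le d\mu$. Lemma 1 bounds them, so they converge to a solution. By the same lemma, every solution has $\phi\in L_1(\mu)$.

By (B2), $u\mapsto\Phi(e,e^u)$ is increasing and strictly convex. Also $\log H$ is convex in $(\beta,\phi)$. Thus $\ell$ is concave in $(\beta,\phi)$, and $M$ is concave in $\beta$. For a solution $\phi$ and any $\tilde\phi\in L_1(\mu)$, convexity and Jensen's inequality give

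$$
\Phi(\delta,\tilde H)\ge\Phi(\delta,H)+K\int k_t(\tilde\phi-\phi)\,dA,
$$

with equality only if $\tilde\phi=\phi$ $\mu$-a.e. on $[0,V]$. By (3.2), the last term has $Q$-integral $\int(\tilde\phi-\phi)\,d\mu$. So $\phi$ is the unique maximizer, and the solution is unique.

Let $\Delta_x$ be the point mass at $x$, and let $\Delta_\infty$ be the point mass at $(\infty,0,0)$. Replacing $Q$ by $Q+s\Delta_\infty$ leaves $\mu$ unchanged and adds $sK(0,A(\infty))\le s$ to $J$. Comparing the iterates shows that the solutions increase as $s\downarrow0$. Their limit solves (3.2) for $Q$. By Lemma 1 and dominated convergence, $M(\theta,Q+s\Delta_\infty)\to M(\theta,Q)$.

Lemma 3 below bounds all $\theta$-derivatives uniformly in $s$. By the Arzelà–Ascoli theorem, $\phi$, $H$, $\ell$ and $M$ are smooth in $\theta$ at $s=0$. Their derivatives are the limits of those for $s>0$ and obey the same bounds. □

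Call $Q$ *regular* if $Q(V=\infty)>0$. For regular $Q$, the solution $\phi$ and $H$ are bounded. Extend $K$ smoothly beyond its domain. The map $(\theta,\phi,Q)\mapsto\phi+\log J$ is then smooth near the solution, for the supremum norm in $\phi$ and the total variation norm in $Q$. Its $\phi$-derivative is $I-\mathcal K$, where

$$
\mathcal Kh(t)=\frac1{J(t)}Q\Big[-\dot K\,k_t\int k_uh(u)\,dA(u)\Big].
$$

By (7.1), $\mathcal K$ is positive and $\mathcal K1\le\sup H/(c_0+H)<1$. The implicit function theorem shows that the solution is smooth in $(\theta,Q)$. By the Neumann series, its derivatives $D_\nu$ in the direction of a signed measure $\nu$ are integrals against $\nu$. The next two lemmas give bounds that do not depend on $Q(V=\infty)$.

LEMMA 2. *Let $Q$ be regular. For $1<p<\infty$, the norm of $(I-\mathcal K)^{-1}$ on $L_p(\mu)$ is at most $C$. If $h$ is bounded, $0<a<1$ and $|h-\mathcal Kh|\le R^{-a}$, then $|h|\le CR^{-a-\varepsilon}$.*

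PROOF. The kernel of $\mathcal K$ with respect to $\mu$ is nonnegative, symmetric and positive semidefinite. Since $\mathcal K1\le1$, it is a contraction on $L_1$ and on $L_\infty$. By (3.2) and (7.1),

$$
\begin{aligned}
\langle h,(I-\mathcal K)h\rangle_\mu&\ge Q\Big[K\Big\{\int k h^2dA-\frac{(\int kh\,dA)^2}{c_0+H}\Big\}\Big]\\
&=Q\Big[K\min_y\Big\{c_0y^2+\int k(h-y)^2dA\Big\}\Big].
\end{aligned}
$$

Put $B=c_0+A$, $\bar h(t)=B(t)^{-1}\int_{[0,t]}h\,dA$ and $g(t)=h(t)-\bar h(t-)$. Integration by parts gives $d\bar h=g\,dA/B$ and

$$
\min_y\Big\{c_0y^2+\int_{[0,V]}(h-y)^2dA\Big\}=\int_{[0,V]}g(t)^2\frac{B(t-)}{B(t)}\,dA(t).
$$

Lemma 1 gives $dA(t)/B(t-)\le C\,d\mu(t)/R(t)$, and in particular $B(t-)/B(t)\ge c$. As $Q[KY(t)]\ge cJ(t)$, we conclude that

$$
\langle h,(I-\mathcal K)h\rangle_\mu\ge c\|g\|_2^2.
$$

Next, $|h(t)|\le|g(t)|+C\int_{[0,t]}|g|\,d\mu/R$. The Hardy operator in this bound has norm at most $C$ on $L_2(\mu)$, by (7.3) and Schur's test with the function $R^{-1/2}$. Thus $\|h\|_2\le C\|g\|_2$, and $\|\mathcal K\|_{L_2}\le1-c$. The Riesz–Thorin theorem gives a bound of the same form on each $L_p$, which proves the first claim.

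For the second, take $1<p<1/a$. Then $\|h\|_p\le C$. By (7.4), Hölder's inequality and (7.3),

$$
\frac{|\int kh\,dA|}{1+H}\le C\int_{[0,V]}\frac{|h|}R\,d\mu\le CR(V)^{-1/p}.
$$

A second use of (7.1), (7.4) and (7.3) gives $|\mathcal Kh|\le CR^{-1/p}$. Take $1/p$ close to $a$. □

For a signed measure $\nu$, define $\|\nu\|_{Q,a}=\int R_Q(V)^{-a}\,d|\nu|$.

LEMMA 3. *Let $Q$ be regular and $l\ge0$. Suppose that $a_j\in(0,1)$, $\|\nu_j\|_{Q,a_j}\le1$ and $\sigma=\sum_{j\le l}(1-a_j)<1$. If $\partial=\partial_\theta^\alpha D_{\nu_1}\cdots D_{\nu_l}$ has positive order, then for all $t$ and all sample points,*

$$
|\partial\phi(t)|\le CR(t)^{-\sigma-\varepsilon},\qquad \frac{|\partial H|}{1+H}+|\partial\ell|\le CR(V)^{-\sigma-\varepsilon}.
$$

PROOF. We use induction on the order. Write $f\prec g$ if $|f|\le C_\varepsilon gR^{-\varepsilon}$ for every $\varepsilon>0$. By (B3) and Lemma 1,

$$
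(1+H)^i\partial_s^i\partial_\gamma^jK/K\prec1.
$$

Differentiating $H=\int ke^\phi d\mu$ gives $\partial H=\int k\,\partial\phi\,dA+E$. The remainder $E$ is a sum of terms of two types:

$$
\int kf\,dA\ \text{ with }f\prec R^{-\sigma},\qquad \int ke^\phi f_j\,d\mu_{\nu_j}\ \text{ with }f_j\prec R^{-\sigma+1-a_j}.
$$

Here $f$ and $f_j$ are products of covariates and lower-order derivatives of $\phi$. By (7.4) and (7.3), a term of the first type is $\prec(1+H)R(V)^{-\sigma}$. A term of the second type is at most

$$
C(1+H)\int_{[0,V]}R^{-\sigma-\varepsilon}R^{-a_j}\,d\mu_{|\nu_j|}\le C(1+H)R(V)^{-\sigma-\varepsilon}.
$$

Now differentiate (3.2), divide by $J$ and substitute the expression for $\partial H$. This writes $(I-\mathcal K)\partial\phi(t)$ as a sum of three kinds of terms:

- products of lower-order derivatives of $\phi$;
- terms $J(t)^{-1}\int k_tKf\,dQ$ with $f\prec R(V)^{-\sigma}$;
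- terms $J(t)^{-1}\int k_tKf_j\,d\nu_j$ with $f_j\prec R(V)^{-\sigma+1-a_j}$.

The first kind is $\prec R(t)^{-\sigma}$ by induction, and so is the second by (7.4) and (7.3). When $\sigma+\varepsilon<1$, the third is at most

$$
\frac C{R(t)}\int_{V\ge t}R(V)^{1-\sigma-\varepsilon}R(V)^{-a_j}\,d|\nu_j|\le CR(t)^{-\sigma-\varepsilon}.
$$

Lemma 2 gives the bound for $\partial\phi$, and the bound for $\partial H$ follows.

Finally, $\Phi=\int_0^sK$ and $(1+s)K\le C(1+G)$. So $(1+H)^i\partial_s^i\partial_\gamma^j\Phi\prec1$, and the chain rule bounds $\partial\ell$. □

LEMMA 4. *Let $\mathcal T$ be a smooth $\mathbb R^N$-valued function of regular measures, with derivatives given by integrals against their directions. Suppose that, for $l=1,2,3$,*

$$
\|D^l\mathcal T_Q(\nu_1,\dots,\nu_l)\|_\infty\le C\prod_j\|\nu_j\|_{Q,a_j}\quad\text{whenever }a_j\in(0,1),\ \sum_ja_j>l-1.\tag{7.5}
$$

*For probability measures put $\mathcal T(Q)=\lim_{s\downarrow0}\mathcal T(Q+s\Delta_\infty)$, and put $\psi(x)=\lim_{s\downarrow0}D\mathcal T_{P+s\Delta_\infty}(\Delta_x)$ when $R(V)>0$. These limits exist. Let $\tilde{\mathbb P}=\sum w_i\Delta_{X_i}$, with deterministic weights $w_i\ge0$ summing to* 1, *and let $\eta=\max w_i$. Then*

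$$
\mathrm E\|\mathcal T(\tilde{\mathbb P})-\mathcal T(P)-(\tilde{\mathbb P}-P)\psi\|_\infty\le C\eta^{1-\varepsilon}\log(2N).
$$

PROOF. For martingale differences $d_i$ in $\mathbb R^N$,

$$
\mathrm E\Big\|\sum d_i\Big\|_\infty^2\le C\log(2N)\sum \mathrm E\|d_i\|_\infty^2.\tag{7.6}
$$

This follows from the 2-smoothness of $\ell_p$, with $p$ of order $\log N$; see Pinelis (1994).

Since $\|\Delta_\infty\|_{Q+s\Delta_\infty,a}\le s^{-a}$, integrating (7.5) in $s$ shows that the limits exist. It also gives

$$
\|\mathcal T(Q+\eta\Delta_\infty)-\mathcal T(Q)\|_\infty\le C\eta^{1-\varepsilon},\qquad
\|D\mathcal T_{P+\eta\Delta_\infty}(\Delta_x)-\psi(x)\|_\infty\le C\eta^{1/2-2\varepsilon}R(V)^{-1/2+\varepsilon}.
$$

By (7.6) and $\sum w_i^2\le\eta$, we may therefore add $\eta\Delta_\infty$ to both measures.

Put

$$
\nu_i=\Delta_{X_i}-P,\qquad Q_j=P+\eta\Delta_\infty+\sum_{i\le j}w_i\nu_i,\qquad \rho_j=\sum_{i>j}w_i,\qquad \sigma_j=\rho_j+\eta.
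$$

On the segment from $Q_{j-1}$ to $Q_j$ we have $R_Q\ge\rho_jR_P+\eta$. So there $\|\nu_i\|_{Q,a}$ is bounded by a function $u_{j,a}(X_i)$ that satisfies, for $a>1/2$,

$$
\mathrm E\,u_{j,a}^2\le4\int_0^1(\rho_jy+\eta)^{-2a}dy\le C\eta^{1-2a}/\sigma_j.\tag{7.7}
$$

Note also that $\sum_{i>j}w_i^2\le\eta\sigma_j$ and $\sum_jw_j/\sigma_j\le C\eta^{-\varepsilon}$.

Apply Taylor's formula along each segment, first to $\mathcal T$ and then to $D\mathcal T(\nu_i)$. This gives $\mathcal T(Q_n)-\mathcal T(Q_0)-\sum w_iD\mathcal T_{Q_0}(\nu_i)=S_1+S_2+S_3$, where

$$
\begin{aligned}
S_1&=\sum_j\int_0^{w_j}(w_j-s)D^2\mathcal T_{Q_{j-1}+s\nu_j}(\nu_j,\nu_j)\,ds,\\
S_2&=\sum_i\sum_{j<i}w_iw_jD^2\mathcal T_{Q_{j-1}}(\nu_i,\nu_j),\\
S_3&=\sum_j\int_0^{w_j}(w_j-s)\sum_{i>j}w_iD^3\mathcal T_{Q_{j-1}+s\nu_j}(\nu_i,\nu_j,\nu_j)\,ds.
\end{aligned}
$$

For $S_1$, use (7.5) and (7.7) with both exponents equal to $1/2+\varepsilon$. Then

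$$
\mathrm E\|S_1\|_\infty\le C\eta^{-2\varepsilon}\sum_j w_j^2/\sigma_j\le C\eta^{1-3\varepsilon}.
$$

In $S_2$, the outer sum is a martingale in $i$, and given $X_i$ the inner sum is a martingale in $j$. Two applications of (7.6), with the same exponents, give

$$
\mathrm E\|S_2\|_\infty^2\le C\log^2(2N)\,\eta^{-4\varepsilon}\sum_{j<i}w_i^2w_j^2/\sigma_j^2\le C\log^2(2N)\,\eta^{2-5\varepsilon}.
$$

In $S_3$, given $X_1,\dots,X_j$, the terms of the inner sum are independent and centered. Use (7.6) and the exponents $(1/2+\varepsilon,3/4,3/4)$ to obtain

$$
\mathrm E\|S_3\|_\infty\le C\log(2N)\sum_jw_j^2\,\eta^{1/2-\varepsilon}\,\mathrm E\,u_{j,3/4}^2\le C\log(2N)\,\eta^{1-2\varepsilon}.
$$

Since $\varepsilon$ is arbitrary, the lemma follows. □

PROOF OF THEOREM 1. (i) At a regular $Q$, the derivative of $Q\ell$ in $\phi$ vanishes. By (3.2), the dependence of $H$ on $\mu$ contributes $-\nu\delta$. Hence $D_\nu M=\nu(\ell-\delta)$.

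Lemmas 1 and 3 now show that $\partial_\theta^\alpha M$ satisfies (7.5), with $\psi=\partial_\theta^\alpha(\ell_\theta-\delta)$. Apply Lemma 4 on a grid of mesh $1/n$ in $\theta$. By Lemma 3, $\partial_\theta^\alpha M(\theta,Q)$ is Lipschitz in $\theta$ with constant $C$, and $\partial^\alpha_\theta\ell_\theta$ is Lipschitz with constant $CR(V)^{-\varepsilon}$. This bounds the discretization error and gives the Donsker property.

(ii) The value $A(t)$ is $H$ at the sample point $(t,0,0)$, so Lemma 3 applies to $U(t)=\log\{1+A(t)\}$. Since $|\nu|(V\ge t)\le\|\nu\|_{Q,a}R_Q(t)^a$, the functional $R_Q(t)U(t)$ satisfies (7.5) uniformly in $t$. Its influence function is $Y(t)U_\theta(t)+R(t)\chi_{\theta,t}$, where $\chi_{\theta,t}(x)$ is the limit, as $s\downarrow0$, of

$$
\frac1{1+A(t)}\Big\{\delta1\{V\le t\}e^{\phi(V)}+\int_{[0,t]}D_{\Delta_x}\phi\,dA\Big\}
$$

computed at $P+s\Delta_\infty$. For $t\le t'$ and $R(t')\ge r$, Lemmas 1 and 3 give

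$$
\begin{aligned}
|\chi_{\theta,t}|&\le CR(V)^{-1/2+\varepsilon}r^{-1/2-2\varepsilon},\qquad U_\theta(t')-U_\theta(t)\le C\mu(t,t']/r,\\
|\chi_{\theta,t}-\chi_{\theta',t'}|&\le Cr^{-1}\delta1\{t<V\le t'\}+Cr^{-2}R(V)^{-\varepsilon}\{|\theta-\theta'|+\mu(t,t']\}.
\end{aligned}\tag{7.8}
$$

So $\{\chi_{\theta,t}:R(t)\ge r\}$ has $L_2(P)$ bracketing numbers at most $\{C/(ur)\}^C$ at scale $u\le1$, and is Donsker. The bracketing maximal inequality [van der Vaart (1998), Corollary 19.35] bounds $\mathrm E\sup|\mathbb G_n\chi|$ over this class by $Cr^{-1/2-3\varepsilon}$. After multiplication by $r^\lambda$, these bounds are summable over $r=2^{-j}$. Hence the weighted class is Donsker.

Choose $\kappa>0$ with $\lambda(1-\kappa)>1/2$, and put $r_n=n^{-1+\kappa}$. Suppose first that $R(t)<r_n$. Lemma 1 gives $\hat U\le C\log n$ and $U\le CL$, so both are $o(n^{-1/2})$ after weighting. The weighted linear term is negligible by asymptotic equicontinuity.

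For $R(t)\ge r_n$, partition the time axis into $O(n^4)$ intervals, each a singleton or of $V$-probability at most $n^{-4}$. Form a grid from one point of each interval and a mesh $n^{-3}$ in $\theta$. With $R_n=R_{\mathbb P_n}$, Lemma 4 gives

$$
R_n(\hat U-U)-R\,(\mathbb P_n-P)\chi=O_P(n^{-1+\varepsilon})
$$

uniformly on the grid. Bernstein's inequality and monotonicity show that $R_n/R\to1$ in probability, uniformly on $\{R\ge r_n\}$. Dividing by $R_n$ proves the assertion on the grid, because $n^{-1/2+\varepsilon}r_n^{\lambda-1}\to0$ for small $\varepsilon$.

With probability tending to 1, no nonsingleton interval contains two observations. Apply (7.8), and also its bound on increments of $U$ with $\mathbb P_n$ in place of $P$. The weighted error from moving to the grid is $O_P(n^{-1}r_n^{\lambda-1})=o_P(n^{-1/2})$. □

PROOF OF THEOREM 2. *Strict concavity.* At a regular $Q$, put $f(t)=b^\top Z(t)+b^\top\partial_\beta\phi(t)$. By (7.1) and the Cauchy–Schwarz inequality,

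$$
-b^\top\partial^2_\beta M\,b=Q\Big[K\int kf^2dA+\dot K\Big(\int kf\,dA\Big)^2\Big]\ge Q\Big[\frac{c_0K}{c_0+H}\int kf^2dA\Big].
$$

Take $Q=P+s\Delta_\infty$. By Lemma 1 and $dA\ge c\,d\mu$, the right side is at least

$$
c\int\min_yP\big[Y(t)R(V)^C\{b^\top Z(t)-y\}^2\big]\,\mu(dt).
$$

This bound does not depend on $s$, so it holds at $P$. If it vanished, $b^\top Z(t)$ would be constant on the risk set for $\mu$-a.e. $t$. By (A2), this contradicts (A3).

*Existence.* Fix $\gamma$. In this step the constants do not depend on $\beta$. Put

$$
\zeta(t)=\beta^\top Z(t)+\phi_\theta(t),\qquad \Xi=\log(1+H),\qquad y(t)=\zeta(t)-\log\{1+H(t)\}.
$$

Then $\int_{[0,V]}e^yd\mu\le\Xi$, and (7.2) gives $\ell_\theta\le\delta y(V)-c_1\Xi+C$. We claim that, for every $\epsilon\in(0,1)$,

$$
P[\delta y^+(V)]\le C\epsilon(P\Xi+|\beta|)+C_\epsilon.\tag{7.9}
$$

Choose $\omega_0$ with $P(\delta=1,\ \omega(V,Z)>\omega_0)\le\epsilon$. On $\{\omega\le\omega_0\}$, use (A2) and $y^+\le\epsilon e^y/\omega_0+C_\epsilon$.

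On the complement, use $y\le y_0+2z_0|\beta|$, where $y_0=\phi_\theta-U_\theta$. Here $y_0^+\le\epsilon Re^{y_0}+\log\{1/(\epsilon R)\}$, and

$$
\int Re^{y_0}d\mu\le P\,U_\theta(V)\le P\Xi+z_0|\beta|.
$$

This proves (7.9).

Suppose that $M$ stays bounded below along a sequence with $|\beta|\to\infty$ and $\beta/|\beta|\to b$. By (7.9), $P\Xi$ and $P[\delta|y(V)|]$ are $o(|\beta|)$, and hence so is $P[\delta|\zeta(V)|]$. For two independent subjects, the event

$$
\{\delta_1=1,\ V_2\ge V_1,\ \zeta_2(V_1)>\Xi_2+u\}
$$

has probability at most $e^{-u}$, because $\int_{[0,V]}e^\zeta d\mu\le e^\Xi$. Therefore, on $\{\delta_1=1,V_2\ge V_1\}$,

$$
\beta^\top(Z_2-Z_1)(V_1)=\zeta_2(V_1)-\zeta_1(V_1)\le o_P(|\beta|).
$$

This contradicts (A3). So $\beta_\gamma$ exists and is unique, and it is smooth by the implicit function theorem.

*Expansion.* Apply Theorem 1(i) on a compact neighborhood of the curve $(\gamma,\beta_\gamma)$. Since $M_n(\gamma,\cdot)$ is concave on $\mathbb R^d$, its local maximizer near the curve is the unique global one. Taylor expansion of $\partial_\beta M_n$ gives the stated formula. The process convergence follows from Theorem 1(ii), asymptotic equicontinuity and the bounds $|\partial_\theta^\alpha U_\theta|\le CR^{-\varepsilon}$. □

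PROOF OF THEOREM 3. Expand $\hat m(\gamma)=M_n(\gamma,\hat\beta_\gamma)$ and $\hat m'(\gamma)=\partial_\gamma M_n(\gamma,\hat\beta_\gamma)$ around $\beta_\gamma$. Theorems 1 and 2, with $\beta_\gamma'=I_\gamma^{-1}\partial_\beta\partial_\gamma M$, give

$$
\sqrt n(\hat m-m)(\gamma)=\mathbb G_n(\bar\ell_\gamma-\delta)+o_P(1),\qquad \sqrt n(\hat m'-m')(\gamma)=\mathbb G_n\bar\ell'_\gamma+o_P(1),
$$

uniformly in $\gamma$. Consistency for $\Gamma$ follows.

The maximizer of $\hat m$ over a small fixed neighborhood of $\gamma_j$ converges to $\gamma_j$. By equicontinuity and $m\le m(\gamma_j)$, the maximum over that neighborhood is

$$
\max m+n^{-1/2}\mathbb G_n(\bar\ell_{\gamma_j}-\delta)+o_P(n^{-1/2}).
$$

The differences $\bar\ell_{\gamma_i}-\bar\ell_{\gamma_j}$ have mean zero. If they are nonzero, the Gaussian limit has no ties, which proves (i).

On $\{\hat\jmath=j\}$ we have $\sqrt n\,\hat m'(\hat\gamma)=\sqrt n\,m'(\hat\gamma)+\mathbb G_n\bar\ell'_{\gamma_j}+o_P(1)$. The left side is zero if $\hat\gamma$ is interior, nonpositive if $\hat\gamma=0$ and nonnegative if $\hat\gamma=\bar\gamma$. Substituting (4.1) gives (ii). □

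PROOF OF COROLLARY 1. The Schur complement of $I_{\gamma_*}$ in $-\partial_\theta^2M(\theta_*)$ is $-m''(\gamma_*)$, so the matrix is positive definite. The expansion and the weak limit follow from Theorem 1, as in the last step of the proof of Theorem 2.

For either bootstrap, $\max w_i=O_P(n^{-1}\log n)$, and all positive weights exceed $n^{-3}$ with probability tending to 1. Over Donsker classes, $\sqrt n(\tilde{\mathbb P}-\mathbb P_n)$ converges conditionally, in probability, to the limit of $\mathbb G_n$ [van der Vaart and Wellner (1996), Theorem 3.6.13]. Apply Lemma 4 conditionally on the weights. The proofs above then give the same expansions with $\tilde{\mathbb P}$ in place of $\mathbb P_n$, since the extra logarithmic factors are absorbed. Subtracting the two expansions proves bootstrap consistency. □

PROOF OF THEOREM 4. Condition (A2) holds because the model has an intensity. Condition (A3) holds because $b^\top Z(0+)$ is nondegenerate and failures occur arbitrarily near 0.

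We may construct $W$ so that censoring is independent of $(T,W)$ given $Z$. At the true parameter $K=\mathrm E(W\mid X)$, so

$$
d\mu=\mathrm E[Wk_t]\,dA_0=P[k_tK]\,dA_0.
$$

Proposition 2 gives $A_{\theta_0}=A_0$.

Let $N$ count the observed failure, and let $\omega_\theta(t)=K_\gamma(0,H_\theta(t))e^{\beta^\top Z(t)+\phi_\theta(t)}$. As $\mu$ is continuous,

$$
\ell_\theta=\int\log\omega_\theta\,dN-\int Y\omega_\theta\,d\mu.
$$

By Lemmas 1 and 3, $\log\omega_\theta(t)$ and its derivatives are $O(R(t)^{-\varepsilon})$. Write $\omega_0=\omega_{\theta_0}$ for the true intensity. Taking expectations gives

$$
\begin{gathered}
M(\theta_0)-M(\theta)=P\int Y\{\omega_\theta-\omega_0-\omega_0\log(\omega_\theta/\omega_0)\}\,d\mu\ge0,\qquad \partial_\theta M(\theta_0)=0,\\
-\partial_\theta^2M(\theta_0)=P\int Y(\partial_\theta\log\omega_{\theta_0})^{\otimes2}\omega_0\,d\mu=P(\partial_\theta\ell_{\theta_0})^{\otimes2}.
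\end{gathered}\tag{7.10}
$$

*Identifiability.* Suppose that $(\theta,A)$ gives the true intensity. Then $H(t)=f(H_0(t))$ for $t\le V$, where $f=G_\gamma^{-1}\circ G_{\gamma_0}$ and

$$
\log\dot f(s)=\{v(\gamma)-v(\gamma_0)\}s+o(s).
$$

Differentiate this identity for two independent subjects and eliminate $dA/dA_0$. For $A_0$-a.e. small $t$,

$$
(\beta-\beta_0)^\top(Z_1-Z_2)(t)=\log\dot f(H_{0,1}(t))-\log\dot f(H_{0,2}(t)).
$$

Letting $t\downarrow0$ gives $\beta=\beta_0$. Now divide by $A_0(t)$ and let $t\downarrow0$ again. Since $H_0(t)/A_0(t)$ tends to the nondegenerate variable $e^{\beta_0^\top Z(0+)}$, we get $v(\gamma)=v(\gamma_0)$. Thus $\theta=\theta_0$.

*Nonvanishing scores.* Suppose that the score in a direction $(g,b,h)$ of $(\gamma,\beta,\phi)$ vanishes. Then so does the derivative of $G_\gamma(H(t))$ in that direction, for $t\le V$. Hence

$$
b^\top Z(t)+h(t)=g\dot f_1(H_0(t))\quad\text{a.e.},\qquad f_1=-\partial_\gamma G/\dot G,
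$$

and $\dot f_1(s)=v'(\gamma_0)s+o(s)$. The same two limits give $b=0$ and $g=0$. So the matrix in (7.10) is positive definite, and $m''(\gamma_0)<0$.

*Efficiency.* Let $h$ be bounded and supported in some set $\{R\ge r\}$, $r>0$. By (3.2), the score $\partial_h\ell(\theta,\phi_\theta)$ has $P$-mean zero for every $\theta$. Differentiating at $\theta_0$, as in (7.10), shows that $\partial_\theta\ell_{\theta_0}$ is orthogonal to these nuisance scores. It differs from the ordinary score for $\theta$ by the nuisance score in the direction $\partial_\theta\phi=O(R^{-\varepsilon})$, which is an $L_2(P)$ limit of such scores. So it is the efficient score. By Corollary 1 and (7.10), $\hat\theta$ has the efficient influence function. □

PROOF OF THEOREM 5. Let $Z=\pm1$ with equal probabilities, and let

$$
\mathrm P(T>t\mid Z)=e^{-t}-\epsilon Z\xi(t),\qquad \xi\in C_c^\infty(0,\tau).
$$

For small $\epsilon$ this defines a law $P_\epsilon$ satisfying (A1)–(A3). Moving the censored atom from $\tau$ to $\infty$ does not change $M$ and makes $P_\epsilon$ regular. Hence $M$ is jointly smooth in $\theta$, $\epsilon$ and finitely many linear coordinates of $\xi$.

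The law of $(V,\delta)$ does not depend on $\epsilon$. At $\beta=0$ the solution of (3.2) therefore has $1+\gamma A(t)=e^{\gamma t}$, and $M(\gamma,0)$ equals a constant $m_0$. At a failure time $t$, the quantity $\delta-KH$ has $t$-derivative $-(1+\gamma)e^{-\gamma t}$. Integration by parts gives

$$
\partial_\beta M(\gamma,0)=P_\epsilon[Z(\delta-KH)]=\epsilon\hat\xi(\gamma),\qquad \hat\xi(\gamma)=(1+\gamma)\int\xi(t)e^{-\gamma t}dt.
$$

At $\epsilon=0$ the model is correct at $(\gamma,0)$, and $\partial_\beta\phi=0$ by symmetry. The derivation of (7.10) did not use $\beta_0\neq0$, and it gives

$$
-\partial^2_\beta M(\gamma,0)=I(\gamma)\equiv\int_0^\tau e^{-(1+2\gamma)t}dt.
$$

By the implicit function theorem,

$$
\beta_\gamma=\epsilon\hat\xi(\gamma)/I(\gamma)+O(\epsilon^2),\qquad m(\gamma)=m_0+\epsilon^2F(\gamma;\epsilon,\xi).
$$

The first expansion may be differentiated in $\gamma$. The function $F$ is smooth, and $F(\cdot;0,\xi)=\hat\xi^2/(2I)$.

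Put $f(\gamma)=1-c\prod_j(\gamma-\gamma_j)^{q_j+1}$, with $c>0$ so small that $f>0$ on $[0,\bar\gamma]$. Let $k=1+\max q_j$. The functions $\hat\xi$ are dense in $C^k[0,\bar\gamma]$, since their closure contains $(1+\gamma)e^{-\gamma\tau/2}$ times every polynomial.

Call the derivatives of orders $0,\dots,q_j$ at the points $\gamma_j$ the *jet* of a function. By density, there are finitely many $\xi_i$ for which the jets of the $\hat\xi_i$ form a basis. We can therefore choose $\hat\xi$ arbitrarily close to $(2If)^{1/2}$ in $C^k$ and with the same jet.

Since $\hat\xi>0$, the map from $(a_i)$ to the jet of $F(\cdot;0,\xi+\sum a_i\xi_i)$ has an invertible derivative at 0. So for small $\epsilon\neq0$ we can choose $a_i=O(\epsilon)$ such that $F$ has exactly the jet of $f$. It remains as close to $f$ in $C^k$ as we wish. Taylor's formula then gives $|F-f|\le(1-f)/2$. This proves that $\Gamma$ and the orders are as prescribed.

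Since $f(\gamma_j)=1$ and $f'(\gamma_j)=0$, the value and derivative of $\beta_\gamma$ at $\gamma_j$ agree with those of $\epsilon(2/I)^{1/2}$ up to $O(\epsilon^2)$. As $I'<0$, (ii) follows, and also $\beta_{\gamma_j}\ne0$.

The fitted law at $\gamma_j$, censored at $\tau$, thus satisfies (C). It has the same null sets as $P_\epsilon$, and $\bar\ell_\gamma$ is the fitted log-density with respect to a fixed measure. Identifiability, as established in the proof of Theorem 4, shows that the $\bar\ell_{\gamma_j}$ are distinct. Each $\bar\ell'_{\gamma_j}$ is a score with $g=1$, so it is nonzero. Its $P_\epsilon$-mean is $m'(\gamma_j)=0$, so its variance is positive. This proves (i). □
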